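\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Spanners of Point Sets amid Disjoint Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spanners of $n$ points in $\R^d$ when distances are measured along
shortest paths that avoid a set of pairwise disjoint obstacles. For
axis-parallel boxes in $\R^3$, Abam and Rezaei Seraji obtained spanning ratio
$8\sqrt3$ with $O(n\log^3 n)$ edges. We obtain spanning ratio $2+\epsilon$ with
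$O(n)$ edges, in every fixed dimension and for any number of boxes. Every ratio
below $2$ may require all $\binom n2$ edges. The result extends to convex
polytopes whose facets have a bounded number of orientations, and more generally
to convex polytopes whose facets all make an angle bounded away from zero with
one common line. With Steiner points, the ratio drops to $1+\epsilon$. A
restriction on the orientations is necessary: every finite metric can be
approximated arbitrarily well amid disjoint rotated boxes in $\R^3$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a metric space, and let $G$ be a graph on $P$
in which each edge is weighted by the distance between its endpoints. The graph
$G$ is a \emph{$t$-spanner} of $P$ if any two points of $P$ are connected in $G$
by a path whose weight is at most $t$ times their distance. The least such $t$
is the \emph{spanning ratio} of $G$. In a Euclidean space of fixed dimension,
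every point set has a $(1+\epsilon)$-spanner with $O(n)$ edges; many
constructions are described by Narasimhan and Smid~\cite{ns}. In a general
metric space, no constant ratio can be achieved with $O(n)$ edges~\cite{addjs}.

This paper concerns points that lie amid obstacles. The \emph{geodesic distance}
between two points is the length of a shortest path that joins them without
entering an obstacle. In the plane, there is always a $(2+\epsilon)$-spanner
with $O(n)$ edges~\cite{bhore}. In three dimensions, obstacles can be used to
build tunnels of any prescribed lengths, so their shapes have to be restricted.
The basic case is that of disjoint axis-parallel boxes, for which Abam and
Rezaei Seraji~\cite{boxes} gave an $8\sqrt3$-spanner with $O(n\log^3n)$ edges.
As far as we know, this is the best previous bound. It leaves open whether a
linear number of edges suffices for any constant ratio, and whether the ratio
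can be brought close to $2$.

We answer both questions with a single construction. Amid disjoint axis-parallel
boxes in $\R^d$, every set of $n$ points has a $(2+\epsilon)$-spanner with
$O(n\epsilon^{-d}\log(2/\epsilon))$ edges. Amid disjoint convex polytopes whose
facets have $c$ orientations in total, it has one with $2^{O(c^4/\epsilon)}n$
edges. Neither bound depends on the number of obstacles, on their sizes or on
their aspect ratios. We also show that disjointness and convexity alone are not
enough, even when the obstacles are congruent boxes.

\subsection{Motivations}

Boxes and polytopes with few orientations are common models for shelves,
machines and circuit components. A cable or a flying robot that links two sites
in such an environment has to go around these objects. There may be many more
objects than sites. One would then like a network whose size is governed by the
number of sites alone.

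The problem is also of interest because the two usual sources of sparse spanners
are missing. Packing arguments fail, since a stack of thin plates can hold
arbitrarily many points that are almost equidistant. Separators made of a few
shortest paths fail as well, since paths do not separate $\R^3$. We use a
different property: two paths that have nearly the same horizontal projection
cannot exchange their vertical order without coming geodesically close to each
other.

\subsection{Paper Organization}

Section~\ref{sec-related} discusses earlier work. Section~\ref{sec-def} states
the problem and explains why the ratio cannot be smaller than $2$.
Section~\ref{sec-hubs} reduces the problem to the selection of a bounded number
of auxiliary points, called hubs, for each point and each scale. We select hubs
for polytopes of bounded slope in Section~\ref{sec-slope}, and more economically
for axis-parallel boxes in Section~\ref{sec-boxes}. Section~\ref{sec-rotated}
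contains the lower bound for rotated boxes, and Section~\ref{sec-conclusion}
lists some remaining questions.

\section{Related Work}\label{sec-related}

Abam, Adeli, Homapour and Zafar Asadollahpoor~\cite{polygon} studied geodesic
spanners of points in a polygonal domain. They obtained constant ratios with
$O(n\log^2n)$ edges when the number of holes is bounded, and observed that a
ratio below $2$ may require a quadratic number of edges. Abam, de Berg and
Rezaei Seraji~\cite{terrain} gave a $(2+\epsilon)$-spanner with $O(n\log n)$
edges for points on a polyhedral terrain, which includes polygonal domains with
any number of holes. Bhore \emph{et al.}~\cite{bhore} reduced the size to
$O(n)$. These results rely on the two-dimensional topology of the domain. As
in~\cite{terrain,bhore}, our factor $2$ comes from replacing an auxiliary point
by an input point close to it.

In three dimensions, disjoint boxes already produce complicated shortest paths.
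Mitchell and Sharir~\cite{ms} showed that finding a Euclidean shortest path amid
a stack of axis-parallel rectangles is NP-hard. On the other hand, one can
always move amid disjoint axis-parallel boxes along monotone staircases. This
fact underlies the work of de Rezende, Lee and Wu~\cite{rlw} and of Choi and
Yap~\cite{cy} on rectilinear shortest paths, and we use it in
Section~\ref{sec-boxes}. The spanner of Abam and Rezaei Seraji~\cite{boxes} is
the result closest to ours. Disjoint fat convex obstacles are of a different
nature, because they change distances by only a constant factor~\cite{fat}.

Several of our tools have familiar counterparts. Hierarchies of nets are the
standard way of building spanners in doubling metrics~\cite{cgmz,ggn}. Charging
the edges of one scale to the decrease in the number of clusters is common in
work on light spanners; see Le and Solomon~\cite{ls}. Our hubs play the role of
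the portals in Thorup's distance oracle for planar graphs~\cite{thorup}. The
selection in Section~\ref{sec-slope} is a geometric analogue of the fact that
graphs with bounded queue number have bounded expansion, which is due to
Ne\v{s}et\v{r}il, Ossona de Mendez and Wood~\cite{now}. The selection in
Section~\ref{sec-boxes} peels off covers by intervals, as one does to bound the
weak coloring numbers of graphs of bounded pathwidth~\cite{gridminor}. Finally,
the walls of Section~\ref{sec-rotated} are a variant of the labyrinths of
tangent plates used in complex analysis by Alarc\'on, Globevnik and
L\'opez~\cite{agl}. We give direct proofs of everything we need.

\section{Definitions and Notation}\label{sec-def}

The dimension $d\ge2$ is fixed, and the constants in $O(\cdot)$ depend only on
$d$. The Euclidean distance between $p$ and $q$ is written $|pq|$.

\begin{definition}
A \emph{scene} is a finite set of pairwise disjoint, compact, full-dimensional
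convex polytopes in $\R^d$, called \emph{obstacles}. A point or a path is
\emph{free} if it avoids the interiors of the obstacles. The \emph{geodesic
distance} $\sigma(p,q)$ between free points $p$ and $q$ is the length of a
shortest free path from $p$ to $q$.
\end{definition}

Shortest free paths exist, because the set of free points is closed and a
segment can be rerouted along the boundaries of the obstacles it meets. All
spanners in this paper are taken with respect to $\sigma$. A \emph{Steiner
$t$-spanner} of $P$ may have additional free points as vertices. Its edges are
still weighted by $\sigma$, and the ratio $t$ is required only for pairs of
points of $P$.

\begin{problem}
Determine for which scenes and which constants $t$ every set of $n$ free points
has a $t$-spanner with $O(n)$ edges, regardless of the number of obstacles.
\end{problem}

Our condition on the scene is the following. Choose a unit vector $v$ and call
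its direction \emph{vertical}. A point $p$ is then given by its \emph{height}
$z(p)=p\cdot v$ and its orthogonal projection $x(p)$ on the hyperplane $v^\perp$,
which we identify with $\R^{d-1}$.

\begin{definition}
A scene has \emph{slope at most $L$} if, for some choice of $v$, every facet of
every obstacle lies in the graph of an $L$-Lipschitz affine function
$z=f(x)$. A scene is \emph{$c$-oriented} if every facet is parallel to one of
$c$ hyperplanes.
\end{definition}

\begin{proposition}\label{prop-slope}
A scene of axis-parallel boxes has slope at most $\sqrt{d-1}$. A $c$-oriented
scene has slope at most $2cd$.
\end{proposition}
\begin{proof}
A hyperplane with unit normal $a$, where $a\cdot v\ne0$, is the graph of an
affine function with Lipschitz constant $\sqrt{1-(a\cdot v)^2}/|a\cdot v|$. For
boxes, take $v=(1,\ldots,1)/\sqrt d$. For a $c$-oriented scene, choose $w$
uniformly in $[-1,1]^d$. Each unit normal $a$ has a coordinate of absolute value
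at least $1/\sqrt d$, so $|a\cdot w|<1/(2c\sqrt d)$ has probability at most
$1/(2c)$. Some $w$ avoids all $c$ of these events, and then $v=w/|w|$ satisfies
$|a\cdot v|\ge1/(2cd)$ for every normal $a$.
\end{proof}

The next example is the lower bound of~\cite{polygon}, realized with boxes. It
also shows that $\sigma$ can have arbitrarily large doubling dimension.

\begin{proposition}\label{prop-two}
For every $t<2$ and every $n$, there are a scene of axis-parallel boxes and a
set of $n$ free points for which no graph other than the complete graph is a
$t$-spanner.
\end{proposition}
\begin{proof}
For a small $\tau>0$, take the boxes $[-1,1]^{d-1}\times[2j\tau,(2j+1)\tau]$ for
$0\le j\le n$, and the points $(0,\ldots,0,(2j-\frac12)\tau)$ for $1\le j\le n$.
A free path between two of the points must reach distance $1$ from the last
coordinate axis and come back. All geodesic distances therefore lie between $2$
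and $2+2n\tau$. If an edge is missing, the spanning ratio is at least
$4/(2+2n\tau)$, which exceeds $t$ when $\tau$ is small.
\end{proof}

\section{Hubs and Spanners}\label{sec-hubs}

Our plan is to represent all the paths that leave a point at a given scale by a
bounded number of auxiliary points. These points give a Steiner spanner. We then
contract each of them into one of its neighbors.

\begin{definition}\label{def-hubs}
A scene has \emph{$(\eta,h)$-hubs} if the following holds for every $\Delta>0$
and every finite set $\Pi$ of free paths of length at most $\Delta$. One can
assign to each endpoint $p$ of a path of $\Pi$ a set $H(p)$ of at most $h$
points, called its \emph{hubs}, so that
\begin{enumerate}
\item every hub lies on a path of $\Pi$, and
\item every path of $\Pi$, with endpoints $p$ and $q$, contains a point at
geodesic distance at most $\eta\Delta$ from some point of $H(p)\cap H(q)$.
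\end{enumerate}
\end{definition}

If the path in the second condition is a shortest path, then the common hub $y$
satisfies
\begin{equation}\label{eq-hub}
\sigma(p,y)+\sigma(y,q)\le\sigma(p,q)+2\eta\Delta.
\end{equation}

\begin{lemma}\label{lem-spanner}
Let $k\ge4$ be an integer and $\eta=2^{-k}$. In a scene with $(\eta,h)$-hubs,
every set $P$ of $n$ free points has a Steiner $(1+40\eta)$-spanner and a
$(2+64\eta)$-spanner, each with at most $n+2(k+2)hn$ edges.
\end{lemma}
\begin{proof}
Scale the scene so that all distances in $P$ are at least $2^k$. Let $N_0=P$.
For $i\ge1$, let $N_i$ be a maximal subset of $N_{i-1}$ whose points have
pairwise distances at least $2^i$. Join each point of $N_{i-1}\setminus N_i$ to
a point of $N_i$ at distance less than $2^i$. This gives $n-1$ \emph{tree
edges}. They connect every point of $P$ to a point of $N_i$ by a path of weight
less than $2^{i+1}$.

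Put $\Delta_i=2^{i+k}$. Let $T_i$ be the set of points of $N_i$ that have a
\emph{partner}, that is, another point of $N_i$ within distance $\Delta_i$.
Apply Definition~\ref{def-hubs} with $\Delta=\Delta_i$ to one shortest path for
each pair of partners. Join every $p\in T_i$ to all its hubs, using separate
copies of the hubs for different values of $i$. Together with the tree edges,
this defines a graph $G^+$.

We first count the edges. The points of $T_i\cap N_{i+k+2}$ have pairwise
distances at least $4\Delta_i$. If we choose a partner for each of them, these
partners are distinct and lie in $T_i\setminus N_{i+k+2}$. Hence
$|T_i|\le2|N_i\setminus N_{i+k+2}|$. A point belongs to $N_i\setminus N_{i+k+2}$
for at most $k+2$ values of $i$, so $\sum_i|T_i|\le2(k+2)n$. This gives the
claimed number of edges.

Next, let $p,q\in P$ be distinct, and choose $i$ so that $\Delta=\Delta_i$
satisfies $\Delta/4<\sigma(p,q)\le\Delta/2$. The tree edges connect $p$ and $q$
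to points $p'$ and $q'$ of $N_i$ by paths of weight less than $2\eta\Delta$
each. Since $\eta\le1/16$, we have $p'\ne q'$ and
\[
\sigma(p',q')\le\sigma(p,q)+4\eta\Delta\le\Delta.
\]
Thus $p'$ and $q'$ are partners. By~(\ref{eq-hub}), they have a common hub $y$
with
\[
\sigma(p',y)+\sigma(y,q')\le\sigma(p,q)+6\eta\Delta.
\]
The resulting walk from $p$ to $q$ in $G^+$ has weight at most
$\sigma(p,q)+10\eta\Delta\le(1+40\eta)\sigma(p,q)$.

Finally, all neighbors of a hub $y$ in $G^+$ belong to $P$. Let $c(y)$ be a
neighbor closest to $y$. Replace each edge $(u,y)$ by $(u,c(y))$, omitting
loops. We obtain a graph $G$ on $P$ with no more edges than $G^+$. Since
\[
\sigma(u,c(y))\le\sigma(u,y)+\sigma(y,c(y))\le2\sigma(u,y),
\]
the walk above becomes a walk in $G$ of weight at most
\[
4\eta\Delta+2\bigl(\sigma(p,q)+6\eta\Delta\bigr)\le(2+64\eta)\sigma(p,q).
\]
\end{proof}

\section{Obstacles of Bounded Slope}\label{sec-slope}

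Throughout this section, the scene has slope at most $L$, the vertical direction
is fixed accordingly, and $\Lambda=\sqrt{1+L^2}$. Moving vertically may be
arbitrarily expensive. We start by showing that moving horizontally is cheap, as
long as we let the obstacles decide the height.

\begin{definition}
Let $p$ be a free point and $g\in\R^{d-1}$, and let $\ell=|x(p)g|$. A
\emph{lift from $p$ to $g$} is a free path $\lambda:[0,1]\to\R^d$ such that
$\lambda(0)=p$, $x(\lambda(t))=(1-t)x(p)+tg$, and the function $z(\lambda(t))$
is $L\ell$-Lipschitz.
\end{definition}

A lift has speed at most $\Lambda\ell$, and hence length at most $\Lambda\ell$.

\begin{lemma}\label{lem-lift}
For every free point $p$ and every $g\in\R^{d-1}$, there is a lift from $p$ to
$g$.
\end{lemma}
\begin{proof}
An obstacle $O$ has the form $\{(x,z):f^-(x)\le z\le f^+(x)\}$, where $f^-$ is
the maximum of the affine functions of its lower facets and $f^+$ is the minimum
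of those of its upper facets. Both are $L$-Lipschitz, and $f^+-f^-$ is concave.

Move toward $g$ at constant height. If the path is about to enter the interior
of an obstacle $O$, then the current point lies on the graph of $f^-$ or of
$f^+$. Follow that graph toward $g$ for as long as $f^-\le f^+$, and then resume
at constant height. The part just followed lies on the boundary of $O$, so it is
free, because the obstacles are disjoint. By concavity, the path never meets $O$
again. The projection therefore reaches $g$ after finitely many steps.
\end{proof}

The following lemma is the heart of the argument. It says that if two points of
a vertical line are geodesically close, then so is every free point between
them.

\begin{lemma}\label{lem-between}
Let $a$ and $b$ be free points on a vertical line, and let $w$ be a free point
of the segment $ab$. Then $\sigma(a,w)\le\Lambda\sigma(a,b)$.
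\end{lemma}
\begin{proof}
Let $S$ be the set of final points of all lifts from $w$. By
Lemma~\ref{lem-lift}, $S$ meets every vertical line. The lifts from $w$ to the
points of a compact set are uniformly Lipschitz, and a uniform limit of lifts is
a lift. By the Arzel\`a--Ascoli theorem, the part of $S$ that projects to any
given compact set is compact.

Let $S^+$ be the set of points that lie at or vertically above some point of
$S$, and define $S^-$ symmetrically. These two sets are closed and cover $\R^d$.
Since $w\in S$, one of $a,b$ is in $S^-$ and the other is in $S^+$. A shortest
free path from $a$ to $b$ therefore contains a point $y\in S^-\cap S^+$.

This means that there are lifts $\lambda^-$ and $\lambda^+$ from $w$ to $x(y)$
with $z(\lambda^-(1))\le z(y)\le z(\lambda^+(1))$. Let $\mu$ be the reversal of
a lift from $y$ to $x(w)$. For each $t$, the points $\lambda^-(t)$, $\mu(t)$ and
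$\lambda^+(t)$ lie on one vertical line. At $t=1$, the point $\mu(t)$ is between
the other two. At $t=0$, the other two coincide. By the intermediate value
theorem, $\mu$ meets $\lambda^-$ or $\lambda^+$ at some parameter. Following
that lift up to this parameter and $\mu$ afterwards gives
\[
\sigma(w,y)\le\Lambda|x(w)x(y)|=\Lambda|x(b)x(y)|\le\Lambda\sigma(y,b).
\]
As $y$ lies on a shortest path from $a$ to $b$, we conclude that
\[
\sigma(a,w)\le\sigma(a,y)+\Lambda\sigma(y,b)\le\Lambda\sigma(a,b).
\]
\end{proof}

\begin{lemma}\label{lem-swap}
Let $a,b,a',b'$ be free points with $x(a)=x(b)$ and $x(a')=x(b')$. Suppose that
$z(a)\le z(b)$ and $z(a')\ge z(b')$. If $\sigma(a,a')\le D$ and
$\sigma(b,b')\le D$, then $\sigma(a,b)\le6\Lambda^2D$.
\end{lemma}
\begin{proof}
Take lifts from $a$ and from $b$ to $x(a')$, and let $a''$ and $b''$ be their
final points. Each has length at most $\Lambda D$. If $z(a'')\ge z(b'')$, then
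the two lifts meet and $\sigma(a,b)\le2\Lambda D$.

Otherwise, $z(a'')<z(b'')$ and $z(a')\ge z(b')$, so the vertical segments
$a'a''$ and $b'b''$ intersect. Their intersection contains one of the four
endpoints, and hence a free point $y$. Both $\sigma(a',a'')$ and
$\sigma(b',b'')$ are at most $(\Lambda+1)D$. By Lemma~\ref{lem-between}, the
point $y$ is within distance $\Lambda(\Lambda+1)D$ of both $a'$ and $b'$. Thus
$\sigma(a,b)\le2D+2\Lambda(\Lambda+1)D\le6\Lambda^2D$.
\end{proof}

We now sort the paths according to a rounded version of their projection. Within
one class, paths that stay far from each other are stacked in a linear order,
and each endpoint needs hubs on only a few consecutive paths of the stack.

\begin{lemma}\label{lem-slope-hubs}
Let $r\ge1$ be an integer and $B=(4\sqrt d+1)^{d-1}$. A scene of slope at most
$L$ has $\bigl(25\Lambda^4/r,\ 4(r+1)^2B^r\bigr)$-hubs.
\end{lemma}
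\begin{proof}
Let $\Pi$ and $\Delta$ be given, and put $\delta=\Delta/r$. For each free point
$w$, fix a point $g(w)$ of the grid $(\delta/\sqrt d)\Z^{d-1}$ with
$|x(w)g(w)|\le\delta/2$. Fix also a lift from $w$ to $g(w)$, and let $\hat w$ be
its final point. Then $\sigma(w,\hat w)\le\Lambda\delta/2$.

Orient each path $\pi\in\Pi$ and cut it into $r$ parts of equal length at
\emph{sample points} $w_0,\ldots,w_r$, where $w_0$ and $w_r$ are its endpoints.
The \emph{route} of $\pi$ is the sequence $(g(w_0),\ldots,g(w_r))$. Write
$s_i(\pi)=\hat w_i$ and $z_i(\pi)=z(\hat w_i)$. We have
\[
\sigma(s_i(\pi),s_{i+1}(\pi))\le(\Lambda+1)\delta\le2\Lambda\delta.
\]
Consecutive points of a route are at Euclidean distance at most $2\delta$.
Therefore, at most $B^r$ routes start at a given grid point, and at most $B^r$
end there.

Fix a route and consider only the paths that have this route. For each $i$,
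their points $s_i(\cdot)$ lie on one vertical line. Two paths \emph{swap at step
$i$} if they can be named $\pi$ and $\pi'$ so that $z_i(\pi)\le z_i(\pi')$ and
$z_{i+1}(\pi)\ge z_{i+1}(\pi')$. In that case, Lemma~\ref{lem-swap} gives
\begin{equation}\label{eq-swap}
\sigma(s_i(\pi),s_i(\pi'))\le12\Lambda^3\delta.
\end{equation}
Call $\pi$ and $\pi'$ \emph{near} if
$\sigma(s_i(\pi),s_i(\pi'))\le24\Lambda^3\delta$ for some $i$. Choose a maximal
set of paths no two of which are near. By~(\ref{eq-swap}), no two chosen paths
swap. They can thus be numbered $\pi_1,\ldots,\pi_m$ so that
\[
z_i(\pi_1)<z_i(\pi_2)<\cdots<z_i(\pi_m)\qquad\text{for all }0\le i\le r.
\]

For any path $\pi$ with this route, let $\rk_i(\pi)$ be the number of indices
$j$ with $z_i(\pi_j)\le z_i(\pi)$. We claim that
\begin{equation}\label{eq-rank}
|\rk_{i+1}(\pi)-\rk_i(\pi)|\le1.
\end{equation}
Otherwise, two chosen paths would both swap with $\pi$ at step $i$.
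By~(\ref{eq-swap}) and the triangle inequality, they would be near each other.

If $\pi$ goes from $p$ to $q$, add to $H(p)$ the sample points of all $\pi_j$
with
\[
\rk_0(\pi)-r\le j\le\rk_0(\pi)+r+1,
\]
and do the same for $H(q)$ with $\rk_r(\pi)$ in place of $\rk_0(\pi)$. For the
fixed route, $\rk_0(\pi)$ depends only on $p$, since $s_0(\pi)=\hat p$. Likewise,
$\rk_r(\pi)$ depends only on $q$. A point $p$ therefore receives at most
$(2r+2)(r+1)$ hubs for each route that starts at $g(p)$, and at most as many for
each route that ends there. In total, $|H(p)|\le4(r+1)^2B^r$.

It remains to find a common hub close to $\pi$. By maximality, there are $i$ and
$j$ with $\sigma(s_i(\pi),s_i(\pi_j))\le24\Lambda^3\delta$. Let $j'=\rk_i(\pi)$
if $j\le\rk_i(\pi)$, and $j'=\rk_i(\pi)+1$ otherwise. Then $s_i(\pi_{j'})$ lies
on the vertical segment from $s_i(\pi)$ to $s_i(\pi_j)$, and
Lemma~\ref{lem-between} gives
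\[
\sigma(s_i(\pi),s_i(\pi_{j'}))\le24\Lambda^4\delta.
\]
The $i$-th sample points of $\pi$ and $\pi_{j'}$ are therefore within distance
$24\Lambda^4\delta+\Lambda\delta\le25\Lambda^4\Delta/r$. By~(\ref{eq-rank}),
$\rk_i(\pi)$ differs by at most $r$ from both $\rk_0(\pi)$ and $\rk_r(\pi)$.
Hence the sample points of $\pi_{j'}$ belong to $H(p)\cap H(q)$.
\end{proof}

\begin{theorem}\label{thm-slope}
Let $0<\epsilon\le1$. In a scene of slope at most $L$, every set of $n$ free
points has a $(2+\epsilon)$-spanner and a Steiner $(1+\epsilon)$-spanner, each
with $2^{O((1+L)^4/\epsilon)}n$ edges.
\end{theorem}
\begin{proof}
Let $k=\lceil\log_2(64/\epsilon)\rceil$ and $r=\lceil25\Lambda^42^k\rceil$. By
Lemma~\ref{lem-slope-hubs}, the scene has $(2^{-k},2^{O(r)})$-hubs. Apply
Lemma~\ref{lem-spanner}.
\end{proof}

Together with Proposition~\ref{prop-slope}, this gives the following.

\begin{corollary}
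Let $0<\epsilon\le1$. In a $c$-oriented scene, every set of $n$ free points has
a $(2+\epsilon)$-spanner and a Steiner $(1+\epsilon)$-spanner, each with
$2^{O(c^4/\epsilon)}n$ edges.
\end{corollary}

Obstacles that are easy to walk around need not satisfy the slope condition.
Call a compact set \emph{$C$-round}, where $C\ge1$, if any two points $p,q$ of
its boundary are joined within the boundary by a path of length at most $C|pq|$.
Balls, for instance, are $\pi/2$-round.

\begin{corollary}
Add finitely many $C$-round obstacles to a scene of slope at most $L$, keeping
all obstacles pairwise disjoint. Then Theorem~\ref{thm-slope} holds for the new
geodesic distance, with $2^{O(C(1+L)^4/\epsilon)}n$ edges.
\end{corollary}
\begin{proof}
Let $\sigma'$ be the new distance. Given two points that are still free, take a
shortest path between them in the original scene. At the first added obstacle
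that it meets, replace the part between the first and last points of contact by
a short path on the boundary of that obstacle, and continue from there. This
shows that $\sigma'\le C\sigma$. Since hubs lie on the given paths,
$(\eta,h)$-hubs for the original scene provide $(C\eta,h)$-hubs for $\sigma'$.
The proof of Lemma~\ref{lem-spanner} does not use the shape of the obstacles, so
it suffices to multiply $r$ by $\lceil C\rceil$ in the proof of
Theorem~\ref{thm-slope}.
\end{proof}

\section{Axis-Parallel Boxes}\label{sec-boxes}

The exponential dependence on $1/\epsilon$ in Theorem~\ref{thm-slope} comes from
the number of routes. For axis-parallel boxes, we can do without routes. The
reason is that, inside any cube, at most one coordinate is expensive to change.
In this section, all obstacles and cubes are axis-parallel, and
$e_1,\ldots,e_d$ is the standard basis.

\begin{lemma}\label{lem-stairs}
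Let $p$ be a free point.
\begin{enumerate}
\item If $e=\pm e_i$ and $e'=\pm e_j$ with $i\ne j$, then there is an unbounded
free path from $p$ that moves only in the directions $e$ and $e'$. We call it a
\emph{staircase}.
\item For every free point $q$, the bounding box of $p$ and $q$ contains a free
point $q'$ that differs from $q$ in at most one coordinate and satisfies
$\sigma(p,q')\le\|p-q\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), move in direction $e$. If the path is about to enter a box, then it is
on a facet orthogonal to $e$. Move in direction $e'$ to the end of this facet,
and resume. The facet is free, and from then on the $j$-th coordinate keeps the
path out of the interior of that box. Hence there are finitely many turns.

For (2), as long as the current point differs from $q$ in two coordinates,
follow a staircase that moves both of them toward $q$, and stop when one of them
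agrees with $q$. The whole path is monotone in every coordinate.
\end{proof}

\begin{lemma}\label{lem-transport}
Let $Q$ be a cube of side $s$. Let $p,q\in Q$ be free points that differ only in
coordinate $i$ and satisfy $\sigma(p,q)>4s$. Let $j\ne i$, and let $t$ be the
$j$-th coordinate of some point of $Q$. Then from each of $p$ and $q$, there is
a free path in $Q$ of length at most $2s$ that changes only coordinates $i$ and
$j$ and ends with $j$-th coordinate $t$.
\end{lemma}
\begin{proof}
We may assume that $t$ is not the $j$-th coordinate of $p$. Consider the
rectangle swept by the segment $pq$ when its $j$-th coordinate is moved to $t$.
Draw it with $p$ as the lower left corner and $q$ as the upper left corner.
Follow a staircase up and to the right from $p$ until it reaches the top or the
right side. Follow a staircase down and to the right from $q$ until it reaches
the bottom or the right side. Each has length at most $2s$. If the first ends on
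the top side or the second ends on the bottom side, then they meet, which
contradicts $\sigma(p,q)>4s$. Thus both end on the right side.
\end{proof}

\begin{lemma}\label{lem-axis}
For every cube $Q$ of side $s$, there is an index $i$ such that any two free
points of $Q$ with the same $i$-th coordinate are at geodesic distance at most
$5ds$.
\end{lemma}
\begin{proof}
An \emph{$i$-pair} consists of two free points of $Q$ that differ only in
coordinate $i$ and are at distance more than $4ds$. We first show that there
cannot be both an $i$-pair $p,q$ and a $j$-pair $u,w$ with $i\ne j$.

Apply Lemma~\ref{lem-transport} to $p,q$ once for each of the $d-2$ coordinates
other than $i$ and $j$, moving it to its value at $u$. Each application
decreases the distance of the pair by at most $4s$. We obtain points $p',q'$
that differ only in coordinate $i$ and satisfy $\sigma(p',q')>8s$. They lie with
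$u$ and $w$ in a square section of $Q$ parallel to $e_i$ and $e_j$.

By Lemma~\ref{lem-transport}, within this square each of $p'$ and $q'$ is joined
to both sides orthogonal to $e_j$ by free paths of length at most $2s$. By the
same lemma applied to $u,w$, the point $u$ is joined in this way to the other two
sides. A path between two opposite sides of a square meets every path between
the other two. Hence $\sigma(p',u)\le4s$ and $\sigma(q',u)\le4s$, which is a
contradiction.

We can therefore choose $i$ so that there is no $j$-pair for $j\ne i$. Let
$p,q\in Q$ be free points with the same $i$-th coordinate, and let $q'$ be given
by Lemma~\ref{lem-stairs}(2). Then $q'$ and $q$ differ in at most one
coordinate, which is not the $i$-th. Thus
$\sigma(p,q)\le\sigma(p,q')+\sigma(q',q)\le ds+4ds$.
\end{proof}

\begin{lemma}\label{lem-box-hubs}
For every integer $r\ge1$, a scene of axis-parallel boxes has
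$(16d/r,O(r^d))$-hubs.
\end{lemma}
\begin{proof}
Let $\Pi$ and $\Delta$ be given, and put $\delta=\Delta/r$. As before, each path
has $r+1$ equally spaced sample points. A \emph{cell} is a closed cube of side
$\delta$ with corners in $\delta\Z^d$. Its \emph{axis} is an index given by
Lemma~\ref{lem-axis} for the concentric cube of side $3\delta$. We use two
facts.
\begin{enumerate}
\item[(a)] If a cell has axis $i$, or intersects a cell with axis $i$, then any
two of its free points with the same $i$-th coordinate are within distance
$15d\delta$.
\item[(b)] If a cell intersects a cell with a different axis, then any two of
its free points are within distance $16d\delta$.
\end{enumerate}
Fact (a) is Lemma~\ref{lem-axis}. For (b), let $p,q$ be free points of the cell
and take $q'$ from Lemma~\ref{lem-stairs}(2). Then $\sigma(p,q')\le d\delta$.
Moreover, $q'$ agrees with $q$ in the coordinate of at least one of the two
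axes, so (a) applies to $q'$ and $q$.

\textbf{Paths that meet cells with different axes.} Since a path is connected,
such a path meets a cell as in (b). In each cell as in (b) that is met by a path
of $\Pi$, fix one point that lies on such a path. Make it a hub of every
endpoint within Euclidean distance $\Delta$ of the cell. Each endpoint receives
$O(r^d)$ hubs, and by (b) all these paths satisfy Definition~\ref{def-hubs}.

\textbf{The remaining paths.} A \emph{window} is a cube of side $2\Delta$ with
corners in $\Delta\Z^d$. Assign to each remaining path a window that contains
it. Group these paths by their window and by the common axis of the cells they
meet. A point is an endpoint in at most $d3^d$ groups, so it is enough to handle
one group $\Pi_1$. Let $i$ be its axis. The \emph{range} of a path is the closed
interval formed by the $i$-th coordinates of its points.

We proceed in rounds $t=1,2,\ldots$, as long as $\Pi_t$ is not empty. In round
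$t$, choose a set $C_t\subseteq\Pi_t$ of minimum size whose ranges cover the
ranges of all paths of $\Pi_t$. A path $\pi'\in C_t$ \emph{serves}
$\pi\in\Pi_t$ if some cell contains a point of $\pi$ and a point of $\pi'$ with
the same $i$-th coordinate. For each served path $\pi$, choose one path $\pi'$
that serves it, and make the sample points of $\pi'$ hubs of both endpoints of
$\pi$. By (a), $\pi$ passes within distance $15d\delta+\delta\le16d\delta$ of
one of them. Let $\Pi_{t+1}$ be the set of paths of $\Pi_t$ that are not served.

We claim that there are at most $2(2r+2)^{d-1}$ rounds. Suppose that $\Pi_t$
contains a path, and let $\zeta$ be in its range. For each $t'\le t$, some path
of $C_{t'}$ has a point with $i$-th coordinate $\zeta$. Let $Q_{t'}$ be a cell
that contains this point. The cells $Q_1,\ldots,Q_t$ are distinct, since
otherwise the path chosen in the later round would have been served in the
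earlier one. They all meet the section of the window at $i$-th coordinate
$\zeta$, and at most $2(2r+2)^{d-1}$ cells do so. This proves the claim.

Finally, fix a round $t$ and an endpoint $p$ of a path of $\Pi_t$. The ranges of
the paths of $\Pi_t$ with endpoint $p$ have a common point. Their union is thus
an interval $J$ that is covered by two of them. If $p$ receives the sample
points of a path of $C_t$, then the range of that path meets $J$. By the
minimality of $C_t$, at most two ranges of $C_t$ are contained in $J$. Also, no
number lies in three ranges of $C_t$, because one of three intervals with a
common point is covered by the other two. Every range that meets $J$ without
being contained in it contains an end of $J$. Hence at most six ranges of $C_t$
meet $J$, and $p$ receives at most $6(r+1)$ hubs in this round. Over all rounds,
it receives $O(r^d)$ hubs.
\end{proof}

\begin{theorem}\label{thm-boxes}
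Let $0<\epsilon\le1$. Amid pairwise disjoint axis-parallel boxes in $\R^d$,
every set of $n$ free points has a $(2+\epsilon)$-spanner and a Steiner
$(1+\epsilon)$-spanner, each with $O(n\epsilon^{-d}\log(2/\epsilon))$ edges.
\end{theorem}
\begin{proof}
Let $k=\lceil\log_2(64/\epsilon)\rceil$. Apply Lemma~\ref{lem-box-hubs} with
$r=16d\cdot2^k$, and then Lemma~\ref{lem-spanner}.
\end{proof}

\section{Rotated Boxes}\label{sec-rotated}

Disjoint convex obstacles never disconnect the space, so one might hope to remove
the dependence on $L$ from Theorem~\ref{thm-slope}. We show that this is
impossible in $\R^3$. Small plates of varying orientation can form a curved wall
that is as expensive to cross as we wish.

\begin{lemma}\label{lem-wall}
Let $A\subset\R^3$ be a nonempty compact set, let $U$ be a bounded open set that
contains $A$, and let $M>0$. There is a scene of congruent boxes, all contained
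in $U\setminus A$, in which every free path from $A$ to a point outside $U$ has
length at least $M$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a smooth function that equals $1$ on $A$ and $0$ outside $U$.
Let $\beta>0$ bound the norms of its gradient and of its Hessian. Choose
$0<s<1$ small enough that $\tau=6\beta s^2<1/3$. Define the \emph{levels}
$t_j=1/3+j\tau$ for $0\le j\le m$, where $m=\lfloor1/(3\tau)\rfloor$. Divide the
lattice $(s/10)\Z^3$ into $\kappa=10^6$ classes according to the integer
coordinates modulo $100$, and number the classes modulo $\kappa$. Two points of
one class are at least $10s$ apart.

For each $j$ and each lattice point $g$ of class $j$, choose a point $y$ with
$|gy|\le s/5$ and $\varphi(y)=t_j$, if there is one. If
$\nabla\varphi(y)\ne0$, place a box centered at $y$ with sides $2s$, $2s$ and
$2s^2$, the last one parallel to $\nabla\varphi(y)$. Since $U$ is bounded, there
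are finitely many boxes. By Taylor's theorem, every point $w$ of such a box
satisfies
\[
|\varphi(w)-t_j|\le\beta s^2+\tfrac32\beta s^2<\tau/2.
\]
Hence the boxes lie in $U\setminus A$, and boxes of different levels are
disjoint. Boxes of the same level are disjoint because each lies within distance
$2s$ of its lattice point.

We claim that a free path between the levels $t_a$ and $t_{a+\kappa+1}$ has
length at least $s/10$. Suppose that it is shorter. Then it lies within distance
$s/5$ of some lattice point $g$. Choose $j$ with $a<j\le a+\kappa$ so that $g$
has class $j$. The path attains the level $t_j$, so a point $y$ was chosen for
$g$ and $j$, and the path stays within distance $2s/5$ of $y$. Along the path,
the affine function $\psi(w)=\nabla\varphi(y)\cdot(w-y)$ differs from
$\varphi(w)-t_j$ by at most $\beta s^2/2<\tau$. It therefore has opposite signs
at the two ends. Consequently $\nabla\varphi(y)\ne0$, and $\psi$ vanishes at some
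point of the path. This point is in the interior of the box centered at $y$,
which proves the claim.

A path from $A$ to a point outside $U$ passes through all the levels. If it is
free, its length is thus at least $(s/10)\lfloor m/(\kappa+1)\rfloor$. Since $m$
grows like $s^{-2}$, this exceeds $M$ when $s$ is small enough.
\end{proof}

\begin{theorem}\label{thm-universal}
Let $\rho$ be a metric on $\{1,\ldots,n\}$ and let $0<\eta<1$. There are a scene
of congruent boxes in $\R^3$ and free points $p_1,\ldots,p_n$ such that
\[
(1-\eta)\rho(i,j)\le\sigma(p_i,p_j)\le\rho(i,j)\qquad\text{for all }i,j.
\]
\end{theorem}
\begin{proof}
Assume $n\ge2$. Place the points, with no three on a line, in a ball whose
diameter is less than every positive value of $\rho$. For each pair $i<j$ in
turn, join $p_i$ to $p_j$ by two segments that meet at a point $a$ of the
ellipsoid $|ap_i|+|ap_j|=\rho(i,j)$. If $a$ avoids a suitable finite set of
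planes, this arc is simple and meets the points $p_1,\ldots,p_n$ and the earlier
arcs only at its ends. Let $A$ be the union of the arcs. By the triangle
inequality, a shortest path from $p_i$ to $p_j$ within $A$ has length
$\rho(i,j)$.

There is a bounded open set $U\supset A$ in which every path from $p_i$ to $p_j$
has length at least $(1-\eta)\rho(i,j)$, for all $i$ and $j$. Otherwise, for some
pair, there would be shorter paths in arbitrarily small neighborhoods of $A$. By
the Arzel\`a--Ascoli theorem, a subsequence would converge to a path in $A$ of
length at most $(1-\eta)\rho(i,j)$.

Apply Lemma~\ref{lem-wall} with $M=\max\rho(i,j)$. The set $A$ is free, which
gives the upper bound. A free path from $p_i$ to $p_j$ either stays in $U$ or has
length at least $M$, which gives the lower bound.
\end{proof}

\begin{corollary}
For every fixed integer $t\ge1$, there are sets of $n$ points amid disjoint
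congruent boxes in $\R^3$ for which every $t$-spanner has
$\Omega(n^{1+1/(2t+1)})$ edges.
\end{corollary}
\begin{proof}
For fixed $g\ge3$, the deletion method of Erd\H{o}s~\cite{erdos} gives
$n$-vertex graphs with $\Omega(n^{1+1/g})$ edges and no cycle of length at most
$g$. Take such a graph $K$ with $g=2t+1$, and make it connected by adding
bridges. Apply Theorem~\ref{thm-universal} with $\eta=1/2$ to its shortest-path
metric $\rho$, and let $G$ be a $t$-spanner of the resulting points. To each edge
of $G$ of $\rho$-length at most $2t$, associate a shortest path of $K$ between
its ends.

The ends of an edge $e$ of $K$ are joined in $G$ by a path of $\sigma$-length at
most $t$, and so of $\rho$-length at most $2t$. The associated paths form a walk
in $K$ with at most $2t$ edges. This walk must use $e$, since $K$ has no cycle of
length at most $2t+1$. Thus the associated paths cover all the edges of $K$, and
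$G$ has at least $|E(K)|/(2t)$ edges.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

We have shown that points amid disjoint axis-parallel boxes have geodesic
$(2+\epsilon)$-spanners with a linear number of edges, in every fixed dimension.
Neither the constant $2$ nor the linear dependence on $n$ can be improved. The
same holds amid disjoint convex polytopes of bounded slope. Without a bound on
the slope, disjoint boxes in $\R^3$ are as hard as general metric spaces.

Several questions remain. We do not know the best dependence on $\epsilon$. In
particular, we do not know whether it can be made polynomial for $c$-oriented
scenes, as it is for boxes. Our constructions also say nothing about the number
of edges needed for a spanning ratio of exactly $2$. Finally, our results concern
size, and the constructions start from shortest paths between pairs of points. It
would be interesting to find such spanners in time near-linear in the number of
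points and obstacles.

\end{document}
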